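\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Ker}{Ker}
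\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the classification of $t$-structures via ICE sequences]{A short proof of the classification of $t$-structures via ICE sequences and torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakai described homology-determined preaisles by sequences of ICE-closed subcategories and determined which sequences give bounded $t$-structures over a finite dimensional algebra. For a $\tau$-tilting finite algebra he read these sequences off the lattice of torsion classes. We give short, self-contained proofs of these three theorems in their original generality. Truncation triangles are built one degree at a time from approximations of least length. A single torsion-free class attached to an ICE-closed subcategory then provides both the lattice-theoretical description and the approximations needed in the $\tau$-tilting finite case.
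\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Torsion classes and wide subcategories are basic tools for studying modules over a finite dimensional algebra. Both are closed under images, cokernels and extensions, so both are \emph{ICE-closed} in the sense of Enomoto \cite{Eno}. Both also have counterparts in the derived category: torsion pairs give $t$-structures \cite{HRS}, and wide subcategories give thick subcategories \cite{Bru}.

Stanley and van Roosmalen \cite{SR} covered the two constructions at once by classifying \emph{homology-determined preaisles} in terms of narrow sequences. Sakai \cite{Sak} identified narrow sequences with \emph{ICE sequences} and used them to classify $t$-structures. His results are in turn the input for the description by $\tau^{-1}$-rigid modules in \cite{Han}. The purpose of this paper is to give simpler proofs of the three main theorems of \cite{Sak}. The first one sets up the correspondence.

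\begin{theoremi}[Theorem \ref{thm:ICE}]\label{thm:1}
For any $t$-structure with heart $\HH$ on a triangulated category $\DD$, the following are in bijection:
\begin{enumerate}
\item ICE sequences in $\HH$,
\item homology-determined preaisles in $\DD$.
\end{enumerate}
\end{theoremi}

Here we only shorten the long exact sequence argument of \cite{SR,Sak}, by running it directly on ICE sequences. The method changes for the two classification theorems.

\begin{theoremi}[Theorem \ref{thm:bdd}]\label{thm:2}
For a finite dimensional algebra $\Lambda$, the following are in bijection:
\begin{enumerate}
\item contravariantly finite full ICE sequences in $\modu\Lambda$,
\item bounded $t$-structures on $D^b(\modu\Lambda)$ with homology-determined aisle.
\end{enumerate}
\end{theoremi}

The proof in \cite{Sak} shows that the whole preaisle is contravariantly finite, using theorems on hearts \cite{CPP} and on extensions of subcategories \cite{Che}. It then obtains an aisle from idempotent completeness \cite{LC} and a coreflectivity criterion \cite{CCS}. We use none of these. We construct the truncation triangle directly, starting from the lowest degree. Once the lower degrees have been dealt with, the next one only asks for an approximation by a module, and any such approximation of least length works (Proposition \ref{prop:step}). One more paragraph handles the general hearts allowed in \cite[Theorem 5.5]{Sak}.

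\begin{theoremi}[Theorem \ref{thm:class}]\label{thm:3}
For a $\tau$-tilting finite algebra $\Lambda$ and an integer $n\geq 1$, the following are in bijection:
\begin{enumerate}
\item $(n+1)$-intermediate $t$-structures on $D^b(\modu\Lambda)$ with homology-determined aisle,
\item ICE sequences of length $n+1$ in $\modu\Lambda$,
\item decreasing sequences of maximal meet intervals of length $n$ in $\tors\Lambda$.
\end{enumerate}
\end{theoremi}

For this, \cite{Sak} also draws on the theory of wide intervals \cite{AP,ES} and on the functorial finiteness of ICE-closed subcategories \cite[Proposition 4.20]{ES}. We replace both by one torsion-free class $\kappa\CC$, attached to an ICE-closed subcategory $\CC$. The maximal meet interval below a torsion class $\TT$ is $[{}^\perp\kappa\TT,\TT]$, and it follows that (2) and (3) obey the same recursion. The same class makes every ICE sequence contravariantly finite.

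Beyond textbook facts on torsion pairs, $t$-structures and injective resolutions, we quote only the characterization of $\tau$-tilting finiteness in \cite{DIJ}, which \cite{Sak} also takes as its starting point. We do borrow several ideas, and prove what we need of them. For torsion classes, $\kappa\CC$ was introduced by Angeleri H\"ugel and Sentieri \cite{AS}. Proposition \ref{prop:step} uses the argument of Wakamatsu's lemma (compare \cite{KV,IY}), and its last paragraph adapts the cokernel argument of \cite{CCS}. The object $S$ of least length in the proof of Proposition \ref{prop:meet} is the brick label of \cite{BCZ,DIRRT}.

\medskip
\noindent
{\bf Organization.}
Sect.~\ref{sec:pre} fixes terminology and introduces $\kappa\CC$. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sects.~\ref{sec:ICE}, \ref{sec:aisle} and \ref{sec:cla} respectively.

\medskip
\noindent
{\bf Conventions and notation.}
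The letter $\AA$ stands for an abelian category, and $\DD$ for a triangulated category with a fixed $t$-structure $(\DD^{\leq 0},\DD^{\geq 1})$ \cite{BBD}. Its heart is $\HH$, and its cohomology functors are $H^k\colon\DD\to\HH$. Subcategories are strictly full and additive. We write $\CC^\perp$ and ${}^\perp\CC$ for the right and left Hom-orthogonals of $\CC$ in $\AA$ or $\DD$. Length categories are essentially small, and $\modu\Lambda$ is the category of finitely generated right $\Lambda$-modules.

\section{Preliminaries}\label{sec:pre}

We first recall the subcategories involved.

\begin{definition}
An extension-closed subcategory of $\AA$ is called
\begin{enumerate}
\item a \emph{torsion class} if it is closed under quotients,
\item a \emph{torsion-free class} if it is closed under subobjects,
\item \emph{wide} if it contains the kernels and cokernels of its morphisms,
\item \emph{ICE-closed} if it contains the images and cokernels of its morphisms.
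\end{enumerate}
\end{definition}

A wide subcategory is an abelian category whose kernels, cokernels and extensions are those of $\AA$. In a length category, a torsion class $\TT$ gives a torsion pair $(\TT,\TT^\perp)$, and a torsion-free class $\FF$ gives a torsion pair $({}^\perp\FF,\FF)$.

For an ICE-closed subcategory $\CC$ of $\AA$, we put
\[
\kappa\CC=\{A\in\AA\mid \Ker f\in\CC \text{ for all } f\colon C\to A \text{ with } C\in\CC\},
\qquad
\alpha\CC=\CC\cap\kappa\CC.
\]
Part (1) below is \cite[Lemma 3.3]{AS} when $\CC$ is a torsion class, and part (2) is due to \cite{IT,Eno}.

\begin{proposition}\label{prop:kappa}
Let $\CC$ be an ICE-closed subcategory of $\AA$.
\begin{enumerate}
\item $\kappa\CC$ is a torsion-free class containing $\CC^\perp$.
\item $\alpha\CC$ is wide.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $\kappa\CC$ contains $\CC^\perp$ and is closed under subobjects. Let $A'\se A$ with $A',A/A'\in\kappa\CC$, and let $f\colon C\to A$ with $C\in\CC$. Then $C'=\Ker(C\to A/A')$ lies in $\CC$, hence so does $\Ker f=\Ker(C'\to A')$.

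(2) By (1), $\alpha\CC$ is extension-closed. Let $f\colon A\to B$ be a morphism in $\alpha\CC$. Its kernel lies in $\CC$ because $B\in\kappa\CC$, and in $\kappa\CC$ because $A\in\kappa\CC$. Its cokernel lies in $\CC$. Given $g\colon C\to\Coker f$ with $C\in\CC$, the pullback $E=B\times_{\Coker f}C$ is an extension of $C$ by $\im f$. Thus $E\in\CC$ and $\Ker g\cong\Ker(E\to B)\in\CC$. So $\Coker f\in\kappa\CC$.
\end{proof}

For subcategories $\UU,\VV$ of $\DD$, the middle terms of the triangles $U\to X\to V\to U[1]$ with $U\in\UU$ and $V\in\VV$ form a subcategory $\UU*\VV$. This operation is associative. We call $\UU$ a \emph{preaisle} if $\UU*\UU\se\UU$ and $\UU[1]\se\UU$, and an \emph{aisle} if in addition $\DD=\UU*\UU^\perp$. The $t$-structures on $\DD$ are the pairs $(\UU,\UU^\perp)$ with $\UU$ an aisle. Such a pair is \emph{bounded} if each object lies in $\UU[m]\cap\UU^\perp[n]$ for $m\ll0\ll n$.

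Let $\BB$ be a subcategory of an additive category. A morphism $u\colon B\to X$ with $B\in\BB$ is a \emph{right $\BB$-approximation} if all morphisms from $\BB$ to $X$ factor through it. It is \emph{right minimal} if every endomorphism $e$ of $B$ with $ue=u$ is invertible. We call $\BB$ \emph{contravariantly finite} if all objects have right $\BB$-approximations. This property is transitive, as one sees by composing approximations.

\section{ICE sequences and homology-determined preaisles}\label{sec:ICE}

In this section we prove Theorem \ref{thm:1}. For a sequence $\CC=\{\CC(k)\}_{k\in\Z}$ of subcategories of $\HH$ and a subcategory $\UU$ of $\DD$, we put
\[
\theta(\CC)=\{X\in\DD\mid H^kX\in\CC(k)\text{ for all }k\},
\qquad
\mu(\UU)=\{\UU[k]\cap\HH\}_{k\in\Z}.
\]

\begin{definition}[\cite{SR,Sak}]
A subcategory $\UU$ of $\DD$ is \emph{homology-determined} if $\UU=\theta(\mu(\UU))$. A sequence $\{\CC(k)\}_{k\in\Z}$ of ICE-closed subcategories of $\AA$ is an \emph{ICE sequence} if each $\CC(k)$ is a torsion class in $\alpha\CC(k-1)$.
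\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{Sak}}]\label{thm:ICE}
The maps $\theta$ and $\mu$ are inverse bijections between
\begin{enumerate}
\item ICE sequences in $\HH$,
\item homology-determined preaisles in $\DD$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mu(\theta(\CC))=\CC$ for every sequence $\CC$. So $\theta$ and $\mu$ match arbitrary sequences with homology-determined subcategories, and it remains to see that $\CC$ is an ICE sequence exactly when $\UU=\theta(\CC)$ is a preaisle. Under either condition, $\CC(k)=\UU[k]\cap\HH$ is extension-closed and contained in $\CC(k-1)$. In both directions we pass through the following property:
\begin{equation}\label{eq:kc}
\Ker f\in\CC(k-1),\ \ \Coker f\in\CC(k)
\quad\text{for all } f\colon A\to B \text{ with } A\in\CC(k-1),\ B\in\CC(k).
\end{equation}

Let $\CC$ be an ICE sequence and $f$ as above. Since $B\in\alpha\CC(k-1)$, we have $\Ker f\in\CC(k-1)$, and $\im f\in\alpha\CC(k-1)$ by Proposition \ref{prop:kappa} (1). So $\Coker f$ is a quotient of $B$ in $\alpha\CC(k-1)$, and \eqref{eq:kc} holds. For a triangle $X\to Y\to Z\to X[1]$ with $X,Z\in\UU$, the exact sequence
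\[
0\to\Coker(H^{k-1}Z\to H^kX)\to H^kY\to\Ker(H^kZ\to H^{k+1}X)\to0
\]
now gives $Y\in\UU$. Moreover $\UU[1]\se\UU$ because $\CC$ is decreasing.

Conversely, let $\UU$ be a preaisle. The cone of $f$ is an extension of $A[1]$ by $B$, so it lies in $\UU[k]$. Its cohomologies in degrees $-1$ and $0$ are $\Ker f$ and $\Coker f$, which gives \eqref{eq:kc}. Hence $\CC(k)$ is closed under cokernels, and also under images since $\im f=\Coker(\Ker f\to A)$. Finally, \eqref{eq:kc} shows that $\CC(k)$ lies in $\alpha\CC(k-1)$ and is closed under quotients there.
\end{proof}

\section{Homology-determined aisles}\label{sec:aisle}

In this section we decide when the preaisle $\UU=\theta(\CC)$ of an ICE sequence $\CC$ in $\HH$ is an aisle. We filter it by the preaisles $\UU_{\leq k}=\UU\cap\DD^{\leq k}$. The next proposition moves from one degree to the next.

\begin{proposition}\label{prop:step}
If $\CC(k)$ is contravariantly finite in $\DD$, then
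\[
(\UU_{\leq k-1})^\perp\se\CC(k)[-k]*(\UU_{\leq k})^\perp.
\]
\end{proposition}

\begin{proof}
After a shift, $k=0$. Let $Y\in(\UU_{\leq-1})^\perp$. For $E\in\UU_{\leq0}$, the truncation triangle $\tau^{\leq-1}E\to E\to H^0E\to$ has its first term in $\UU_{\leq-1}$. Therefore
\begin{equation}\label{eq:top}
\text{every morphism $E\to Y$ with $E\in\UU_{\leq0}$ factors through $E\to H^0E$.}
\end{equation}
As $H^0E\in\CC(0)$, each right $\CC(0)$-approximation $u\colon C\to Y$ is a right $\UU_{\leq0}$-approximation.

We may choose $u$ right minimal. If $\HH$ is a length category, take $C$ of least length. Indeed, if $ue=u$, then the restriction of $u$ to $\im e\in\CC(0)$ is again an approximation, so $e$ is invertible. Other hearts, which are not needed for Theorems \ref{thm:2} and \ref{thm:3}, are treated in the last paragraph.

Complete $u$ to a triangle $C\xrightarrow{u}Y\xrightarrow{v}Y'\xrightarrow{w}C[1]$. We must show that each $\varphi\colon U\to Y'$ with $U\in\UU_{\leq0}$ vanishes. Form a triangle
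\[
C\xrightarrow{i}E\to U\xrightarrow{w\varphi}C[1],
\]
so that $E\in\UU_{\leq0}$. Since $u[1]w\varphi=0$, the morphism $u$ extends along $i$ to $E$, and the extension factors through the approximation $u$. Thus $u=uri$ for some $r\colon E\to C$. By minimality $i$ is a split monomorphism, so $w\varphi=0$. Hence $\varphi=v\psi$ for some $\psi\colon U\to Y$. As $\psi$ factors through $u$, we get $\varphi=0$.

It remains to find a right minimal $u$ for an arbitrary heart. Take a right $\CC(0)$-approximation $f\colon C_0\to Y$, a triangle $K\to C_0\xrightarrow{f}Y\to K[1]$, and a right $\CC(0)$-approximation $C_1\to K$. Let $g\colon C_1\to C_0$ be the composite and $p\colon C_0\to C$ its cokernel, so $C\in\CC(0)$. The morphism $f$ factors through the cone of $g$, which lies in $\UU_{\leq0}$. So \eqref{eq:top} gives $f=up$, and $u$ is a right $\CC(0)$-approximation. Write $u=fs$. Any morphism $h$ from $\CC(0)$ to $C_0$ with $fh=0$ factors through $g$, and therefore satisfies $ph=0$. Taking $h=1-sp$ yields $ps=1$, because $p$ is an epimorphism. If $ue=u$, taking $h=s(e-1)$ yields $e=1$.
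\end{proof}

An ICE sequence $\CC$ in $\AA$ is \emph{contravariantly finite} if all $\CC(k)$ are contravariantly finite in $\AA$. It is \emph{full} if $\CC(k)=\AA$ for $k\ll0$ and $\CC(k)=0$ for $k\gg0$. When the fixed $t$-structure is bounded, $\DD^{\leq n}$ consists of the objects without cohomology in degrees above $n$, and so
\begin{equation}\label{eq:bounds}
\DD^{\leq m}\se\theta(\CC)\iff\CC(m)=\HH,
\qquad
\theta(\CC)\se\DD^{\leq n}\iff\CC(n+1)=0.
\end{equation}

\begin{proposition}[{\cite[Proposition 5.3]{Sak}}]\label{prop:aisle}
Suppose that the fixed $t$-structure is bounded and that $\HH$ is contravariantly finite in $\DD$. Let $\CC$ be an ICE sequence in $\HH$ with $\CC(n+1)=0$ for some $n$. Then $\UU=\theta(\CC)$ is an aisle if and only if $\CC$ is contravariantly finite.
\end{proposition}

\begin{proof}
Let $\UU$ be an aisle and $A\in\HH$. Truncation gives a right $\UU$-approximation $u\colon U\to A[-k]$. All morphisms from $\CC(k)[-k]$ to $A[-k]$ factor through $u$. Applying $H^k$, we see that $H^ku$ is a right $\CC(k)$-approximation of $A$.

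Conversely, let $\CC$ be contravariantly finite. Then each $\CC(k)$ is contravariantly finite in $\DD$, and $\UU=\UU_{\leq n}$. Any $X\in\DD$ lies in $\DD^{\geq m}\se(\UU_{\leq m-1})^\perp$ for some $m\leq n$. Proposition \ref{prop:step} for $k=m,\dots,n$ gives
\[
X\in\CC(m)[-m]*\cdots*\CC(n)[-n]*\UU^\perp\se\UU*\UU^\perp.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 5.5]{Sak}}]\label{thm:bdd}
Suppose that the fixed $t$-structure is bounded and that $\HH$ is contravariantly finite in $\DD$. Then $\theta$ is a bijection between
\begin{enumerate}
\item contravariantly finite full ICE sequences in $\HH$,
\item homology-determined aisles $\UU$ with $\DD^{\leq m}\se\UU\se\DD^{\leq n}$ for some $m\leq n$.
\end{enumerate}
If $\HH$ is a length category with finitely many simple objects, then {\rm(2)} consists exactly of the homology-determined aisles of bounded $t$-structures. All these hypotheses hold for the standard $t$-structure on $D^b(\modu\Lambda)$, where $\Lambda$ is a finite dimensional algebra.
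\end{theorem}

\begin{proof}
The bijection comes from Theorem \ref{thm:ICE}, Proposition \ref{prop:aisle} and \eqref{eq:bounds}. An aisle in (2) gives a bounded $t$-structure, since $\DD^{\leq m}\se\UU$ and $\DD^{\geq n+1}\se\UU^\perp$. Conversely, let $\UU=\theta(\CC)$ be the aisle of a bounded $t$-structure. For $m\ll0\ll n$, the extension-closed subcategory $\UU[m]\cap\UU^\perp[n]$ contains the finitely many simple objects of $\HH$, hence all of $\HH$. Thus $\CC(m)=\HH$ and $\CC(n)=0$.

For the last claim, resolve $X\in D^b(\modu\Lambda)$ by a bounded below complex $I$ of injectives in $\modu\Lambda$. A morphism from a module $M$ to $X$ is represented by a chain map $M\to I$, which lands in the cocycles $Z^0I$. So $Z^0I\to I\cong X$ is a right $(\modu\Lambda)$-approximation.
\end{proof}

The contravariant finiteness of $\HH$ cannot be omitted. The following example is a failure of the weak Cousin condition of \cite{AJS}.

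\begin{example}
In $\DD=D^b(\modu\Z)$, let $\CC(k)=\modu\Z$ for $k\leq-2$, let $\CC(-1)=\CC(0)$ consist of the finite groups, and let $\CC(k)=0$ for $k\geq1$. This is a contravariantly finite full ICE sequence, and $\Z[1]\in(\UU_{\leq-1})^\perp$. By \eqref{eq:top}, a right $\UU$-approximation of $\Z[1]$ would factor through a finite group $A$. But for a prime $p$ not dividing $|A|$, a nonzero morphism $\Z/p\to\Z[1]$ does not factor through $A$. So $\UU$ is not an aisle.
\end{example}

\section{A classification of \texorpdfstring{$t$}{t}-structures}\label{sec:cla}

In this section $\AA$ is a length category, and $\tors\AA$ is the complete lattice of its torsion classes. The \emph{heart} of an interval $[\UU,\TT]$ in $\tors\AA$ is $\TT\cap\UU^\perp$. A \emph{lower cover} of $\TT$ is a torsion class maximal among those properly contained in $\TT$.

\begin{definition}[{\cite[Section 5]{Sak}}]
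Let $I$ be an interval in $\tors\AA$ and $\TT\in I$. Let $\UU$ be the intersection of $\TT$ with all its lower covers lying in $I$. Then $[\UU,\TT]$ is a \emph{maximal meet interval} in $I$. For $I=\tors\AA$ we write $\UU=\TT^-$.

A \emph{decreasing sequence of maximal meet intervals} of length $n$ is a sequence $\{[\UU_k,\TT_k]\}_{k=1}^n$ in which each term is a maximal meet interval in the preceding one, where $[\UU_0,\TT_0]=[0,\AA]$.
\end{definition}

Maximal meet intervals in $I$ depend only on the poset $I$. In \cite{Sak} the heart of $I$ is required to be wide; Theorem \ref{thm:lattice} shows that this is automatic along a decreasing sequence.

The next proposition is all the lattice theory we need. It can be deduced from \cite[Theorem 4.2]{AP} and \cite[Lemma 2.9, Proposition 3.3]{ES}, see also \cite{Tat}, but $\kappa\TT$ allows a direct proof.

\begin{proposition}\label{prop:meet}
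Let $\TT\in\tors\AA$, and put $\UU={}^\perp\kappa\TT$ and $\WW=\alpha\TT$.
\begin{enumerate}
\item The map $\VV\mapsto\VV\cap\WW$ is a poset isomorphism $[\UU,\TT]\to\tors\WW$ which preserves hearts of intervals.
\item $\UU=\TT^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{prop:kappa}, $(\UU,\kappa\TT)$ is a torsion pair and $\UU\se\TT$. For $M\in\TT$, its torsion-free quotient $\overline M$ with respect to this pair lies in $\WW$. If $\VV\in[\UU,\TT]$, then $\VV\cap\WW\in\tors\WW$, and $M\in\VV$ if and only if $\overline M\in\VV\cap\WW$. So the map is an order embedding. It is surjective: for a torsion pair $(\XX,\YY)$ in $\WW$, it sends $\TT\cap{}^\perp\YY\in[\UU,\TT]$ to $\XX$.

The heart of a subinterval $[\VV,\VV']$ lies in $\TT\cap\UU^\perp=\WW$. It is preserved because $\VV^\perp\cap\WW=(\VV\cap\WW)^\perp\cap\WW$, as morphisms from $M\in\VV$ to $\WW$ factor through $\overline M$.

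(2) Let $L$ be a simple object of $\WW$. A torsion class of $\WW$ strictly larger than $\WW\cap{}^\perp L$ contains an object mapping onto $L$, hence contains $L$. By induction on length it is all of $\WW$, since an object of $\WW$ outside ${}^\perp L$ is an extension of $L$ by a shorter object of $\WW$. So $\WW\cap{}^\perp L$ is a lower cover of $\WW$. No nonzero object of $\WW$ lies in all these covers, because it has a simple quotient. By (1), we get $\TT^-\se\UU$.

For the other inclusion, let $\VV$ be a lower cover of $\TT$, and put $\GG=\TT\cap\VV^\perp\neq0$. For nonzero $M\in\GG$ we have $\VV\se\TT\cap{}^\perp M\subsetneq\TT$, and hence
\begin{equation}\label{eq:cover}
\VV=\TT\cap{}^\perp M.
\end{equation}
Choose a nonzero $S\in\GG$ of least length. It suffices to prove $S\in\kappa\TT$, for then $\UU\se\TT\cap{}^\perp S=\VV$.

Suppose that some $f\colon M\to S$ with $M\in\TT$ has kernel $K\notin\TT$. Dividing $M$ by the $\TT$-torsion part of $K$, we may assume $0\neq K\in\TT^\perp$. Then $M\in\GG$, since $K$ and $\im f$ lie in $\VV^\perp$. As $S\notin\VV$, equation \eqref{eq:cover} provides a nonzero $g\colon S\to M$. It does not factor through $K\in\TT^\perp$, so $fg\neq0$. Since $\im fg\in\GG$, the choice of $S$ makes $fg$ invertible. Thus $K$ is a direct summand of $M$ and lies in $\TT$, a contradiction.
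\end{proof}

\begin{theorem}[{\cite[Theorem 5.12]{Sak}}]\label{thm:lattice}
For $n\geq0$, the formula $\CC(k)=\TT_k\cap\UU_{k-1}^\perp$ $(1\leq k\leq n)$ defines a bijection between
\begin{enumerate}
\item decreasing sequences of maximal meet intervals $\{[\UU_k,\TT_k]\}_{k=1}^n$ in $\tors\AA$,
\item ICE sequences $\CC$ in $\AA$ with $\CC(0)=\AA$ and $\CC(n+1)=0$.
\end{enumerate}
Moreover, the heart of $[\UU_k,\TT_k]$ is the wide subcategory $\alpha\CC(k)$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all length categories at once. For $n=0$ both sets have one element. Let $n\geq1$. In (2), the term $\CC(1)$ is a torsion class in $\alpha\AA=\AA$. So we fix $\TT\in\tors\AA$, put $\WW=\alpha\TT$, and compare the sequences with $\TT_1=\TT$ to those with $\CC(1)=\TT$.

A sequence in (1) with $\TT_1=\TT$ begins with $[\TT^-,\TT]$. By Proposition \ref{prop:meet}, its remaining terms amount to an arbitrary decreasing sequence of maximal meet intervals of length $n-1$ in $\tors\WW$. A sequence in (2) with $\CC(1)=\TT$ amounts to an arbitrary ICE sequence $\CC'$ in $\WW$ with $\CC'(0)=\WW$ and $\CC'(n)=0$, by $\CC'(k)=\CC(k+1)$ for $k\geq1$. Indeed, as $\WW$ is wide, ICE-closedness and $\alpha$ have the same meaning in $\WW$ as in $\AA$.

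The induction hypothesis for $\WW$ now gives a bijection. The hearts of $[\UU_{k-1},\TT_k]$ and $[\UU_k,\TT_k]$ are $\CC(k)$ and $\alpha\CC(k)$. For $k=1$ this holds because $\UU_0=0$ and $\UU_1^\perp=\kappa\TT$. For $k\geq2$ it holds by induction, since hearts are preserved.
\end{proof}

We return to a finite dimensional algebra $\Lambda$, and write $\tors\Lambda=\tors(\modu\Lambda)$. By \cite[Theorem 1.2]{DIJ}, $\Lambda$ is \emph{$\tau$-tilting finite} if and only if all torsion classes, equivalently all torsion-free classes, in $\modu\Lambda$ are functorially finite. We only use that the torsion-free classes are then contravariantly finite.

\begin{proposition}\label{prop:finite}
If $\Lambda$ is $\tau$-tilting finite, then every ICE sequence $\CC$ in $\modu\Lambda$ is contravariantly finite.
\end{proposition}

\begin{proof}
The torsion-free class $\kappa\CC(k-1)$ is contravariantly finite and contains $\CC(k)$. So it suffices to find a right $\CC(k)$-approximation of each $F\in\kappa\CC(k-1)$. For $f\colon C\to F$ with $C\in\CC(k)$, we have $\Ker f\in\CC(k-1)$, hence $\im f=\Coker(\Ker f\to C)\in\CC(k)$ by \eqref{eq:kc}. Since $F$ has finite length, the sum of all these images is itself such an image. Its inclusion into $F$ is the required approximation.
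\end{proof}

As in \cite{Sak}, an ICE sequence $\CC$ in $\HH$ has \emph{length $n+1$} if $\CC(-n)=\HH$ and $\CC(1)=0$. A $t$-structure is \emph{$(n+1)$-intermediate} if its aisle lies between $\DD^{\leq-n}$ and $\DD^{\leq0}$.

\begin{theorem}[{\cite[Theorem 5.16]{Sak}}]\label{thm:class}
For a $\tau$-tilting finite algebra $\Lambda$ and an integer $n\geq1$, the following are in bijection:
\begin{enumerate}
\item $(n+1)$-intermediate $t$-structures on $D^b(\modu\Lambda)$ with homology-determined aisle,
\item ICE sequences of length $n+1$ in $\modu\Lambda$,
\item decreasing sequences of maximal meet intervals of length $n$ in $\tors\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequences in (2) are full, and they are contravariantly finite by Proposition \ref{prop:finite}. So Theorem \ref{thm:bdd} and \eqref{eq:bounds} match (1) with (2). After shifting indices by $n$, Theorem \ref{thm:lattice} matches (2) with (3).
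\end{proof}

\end{document}
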